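\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rd}{\mathbb R^{d}}
\newcommand{\Rdo}{\mathbb R^{d}_{0}}
\newcommand{\cA}{\mathcal A}
\newcommand{\wa}{w_{\vec\alpha}}
\newcommand{\wb}{w_{\vec\beta}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Optimal Pitt exponents and the Boas converse]{Optimal Pitt exponents and the nonintegrable Boas converse for general monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pitt's inequality; Boas equivalence; Hardy variation; General monotone functions}
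\subjclass[2020]{Primary 42B10; Secondary 26D10, 26B30, 42B35}

\begin{abstract}
We find the optimal spatial exponents in the product Pitt inequality for general monotone functions of bounded Hardy variation. The answer is complete on the line; in higher dimensions we determine the closure of the admissible region. We also settle the converse part of the signed Boas equivalence for nonintegrable functions. Under the standard sufficient condition for existence of the improper Fourier transform, the equivalence holds for all $0<p\le\infty$, with neither norm assumed finite. Without that condition it fails in every dimension $d\ge2$: there is a nonzero smooth general monotone function whose improper transform exists and vanishes at every point off the coordinate hyperplanes.
\end{abstract}
\maketitle

\section{Introduction}
We consider the transform $\widehat f(\xi)=\int f(x)e^{ix\cdot\xi}dx$ on Tokmagambetov's classes $GM(\Rdo;\vec\tau,\vec\kappa)$, $\tau_j\le\kappa_j$ \cite{Tok26b}. In these classes the mixed variation of $f$ is bounded by a tail integral of $|f|$ against $N(y)\,dy/|y_1\cdots y_d|$, where
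\[
N(y)=\prod_{j=1}^d\min\{|y_j|^{1-\tau_j},|y_j|^{1-\kappa_j}\}.
\]
Let $w_{\vec a}(x)=\prod_j|x_j|^{a_j}$. For $1<p\le q<\infty$ and $-1/q<\alpha_j<1-1/q$ put
\begin{equation}\label{EQ:par}
s_j=1-\frac1q-\alpha_j,\qquad b_j=s_j-\frac1p,\qquad
\theta=\max_j\max\{0,\ \alpha_j,\ 1-ps_j\}.
\end{equation}
Then $0<s_j<1$ and $0\le\theta<1$.

The forward theorem of \cite[Theorem 6.2]{Tok26b} is $\|\wa\widehat f\|_q\lesssim\|w_{\vec b}Nf\|_p$. Optimality of its spatial exponents is left undecided in \cite[Remark 10.2]{Tok26b}. We show that the necessary loss is governed by $N^\theta$ rather than $N$. Corollary~\ref{COR:lambda} gives
\begin{equation}\label{EQ:intro}
\|\wa\widehat f\|_q\lesssim\|w_{\vec b}\min\{N,N^\lambda\}f\|_p
\end{equation}
whenever $\theta<\lambda\le1$ and $(1-\lambda)(1-\tau_j)<s_j$ for all $j$. Some $\lambda<1$ always qualifies, while no $\lambda<\theta$ is possible if $N$ is unbounded. This is a case of a criterion for general weights, Theorem~\ref{TH:main}.

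On the line we obtain a full description (Theorem~\ref{TH:1d}). Take the weight $|x|^{\beta^0}$ for $|x|<1$ and $|x|^{\beta^\infty}$ for $|x|\ge1$. When $\theta>0$, Pitt's inequality holds on the class if and only if
\begin{equation}\label{EQ:1d}
\begin{aligned}
&\beta^0\le b+\theta(1-\tau)&&\text{in case }\tau\ge1,\\
&\beta^\infty\ge b+\theta(1-\kappa)\ \text{ and }\ \beta^\infty>1-\kappa-1/p&&\text{in case }\kappa\le1.
\end{aligned}
\end{equation}
There is no restriction on $\beta^0$ if $\tau<1$, and none on $\beta^\infty$ if $\kappa>1$. For $d\ge2$, Theorem~\ref{TH:closure} identifies the closure of the set of admissible exponents. We do not classify all its boundary points, but Proposition~\ref{PROP:endpoint} shows that the endpoint $\lambda=\theta$ can fail there.

Our second subject is the Boas equivalence
\begin{equation}\label{EQ:Boas}
\|\wa\widehat f\|_p\asymp\|\wb f\|_p,\qquad -\frac1p<\alpha_j<1-\frac1p,\quad\beta_j=1-\frac2p-\alpha_j,
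\end{equation}
on $GM(\Rdo;\vec1,\vec1)$. It was proved in \cite[Corollary 7.9]{Tok26b} for $1<p<\infty$, provided that $f\in L^1$ or $\|\wb f\|_p<\infty$. The converse for other functions is posed as an open problem in \cite[Remark 7.10]{Tok26b}. Theorem~\ref{TH:Boas} proves \eqref{EQ:Boas} for all $0<p\le\infty$, assuming only the condition used in that paper to ensure that $\widehat f$ exists. For $d=1$ this is just local integrability. Theorem~\ref{TH:null} shows that for $d\ge2$ the condition cannot be replaced by local integrability and existence of $\widehat f$, for any $p$ and $\vec\alpha$.

The case $\theta=0$, that is $\alpha_j\le0\le b_j$ for all $j$, is the range of the classical Pitt inequality
\begin{equation}\label{EQ:Pitt}
\|\wa\widehat g\|_q\lesssim\|w_{\vec b}\,g\|_p,\qquad g\in L^1(\Rd);
\end{equation}
see \cite{Pit37,BH03} and, for the product form, \cite[(1.3)]{Tok26b}. Boas' conjecture was proved for monotone functions by Sagher \cite{Sag76}, and for nonnegative general monotone functions in \cite{LT08,GLT11,LT12}. Sign changes were admitted for series in \cite{DMT20,Oga23}. Debernardi \cite{Deb19} treated Hankel transforms of real functions for $1\le p\le\infty$, under the local general monotonicity condition. The two-parameter class on the line comes from \cite{Tok25}. A different mixed-variation class, for which a forward estimate is known, is studied in \cite{Tok26a}.

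Our forward proof interpolates between $L^p$ and bounded variation on each dyadic box. Its endpoint on the line uses a Gagliardo--Nirenberg inequality \cite{CDDD03,BM18}. The reverse proof keeps the idea of \cite[Section 7]{Tok26b}, which is to compare $f$ with its signed averages and absorb the oscillation. The additional steps derive the Parseval identity and the a priori decay needed for absorption from the Fourier norm. The counterexample is a successive approximation of Mittag-Leffler type; compare the null series of \cite{KO18}. Constants in $\lesssim$ and $\asymp$ depend on the parameters, the weight and the class constants. We write $\lesssim_f$ when they may also depend on $f$.

\section{Functions of bounded Hardy variation}
\subsection{Notation}
Let $\Rdo=\{x:x_1\cdots x_d\ne0\}$ and $[d]=\{1,\dots,d\}$. For $r\in\Rdo$ and $S\subseteq[d]$, let $Q_S(r)$ be the set where $|x_j|\ge|r_j|$ for $j\in S$ and $|x_j|<|r_j|$ for $j\notin S$. Put $Q^c(r)=Q_{[d]}(r)$. The sum of the Vitali variations of $f$ over the $2^d$ corners forming $Q^c(x)$ is denoted by $V(f;x)$. For smooth $f$ it equals $\int_{Q^c(x)}|\partial_1\cdots\partial_df|$.

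A measurable $f:\Rdo\to\mathbb C$ is in $HBV_0$ if $V(f;\cdot)$ is finite and $f$ tends to zero when any one coordinate tends to infinity. It is in $GM(\Rdo;\vec\tau,\vec\kappa)$ if also, for some $C>0$ and $m\ge1$,
\begin{equation}\label{EQ:GM}
V(f;x)\le C\,I(f;x/m),\qquad I(f;x)=\int_{Q^c(x)}|f(y)|\frac{N(y)\,dy}{|y_1\cdots y_d|}.
\end{equation}
This kernel is within a factor $2^d$ of the one in \cite{Tok26b}. We use two facts about $f\in HBV_0$ from \cite[Property 2.2, Lemmas 2.3 and 4.1]{Tok26b}.
\begin{enumerate}[label=(V\arabic*)]
\item $V(f;x)$ decreases to zero in each $|x_j|$. It bounds $|f(x)|$, and also the variation over $\{|t|\ge|x_j|\}$ of the section of $f$ through $x$ in the $j$th direction.
\item For $S\ne\emptyset$ and $\xi\in\Rdo$, the iterated improper integral
\[
J_S(r_S,x_{S^c})=\int_{|x_j|\ge r_j,\ j\in S}f(x)e^{ix_S\cdot\xi_S}dx_S
\]
exists, and $|J_S|\le2^{|S|}\prod_{j\in S}|\xi_j|^{-1}V(f;(r_S,x_{S^c}))$.
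\end{enumerate}

Inequalities between vectors are coordinatewise. For $k\in\Z^d$ write $\langle k\rangle=\sum k_j$, $|k|=\sum|k_j|$, $2^k=(2^{k_j})_j$ and $2^kx=(2^{k_j}x_j)_j$. Let $k^+$ be the positive part of $k$, and put
\[
D_k=\{x:2^{k_j}\le|x_j|<2^{k_j+1},\ j\in[d]\},\qquad f_k=f\mathbf1_{D_k}.
\]
We fix a nonzero $\chi\in C_c^\infty(1,2)$ with $\chi\ge0$, and set $\Psi(x)=\prod_j\chi(x_j)$.

\subsection{The improper transform}
With $J_\emptyset=f$, the transform in \cite{Tok26b} is
\begin{equation}\label{EQ:pieces}
\sum_{S\subseteq[d]}\int_{|x_j|<r_j,\ j\notin S}J_S(r_S,x_{S^c})e^{ix_{S^c}\cdot\xi_{S^c}}dx_{S^c},\qquad r_j=|\xi_j|^{-1}.
\end{equation}
Call $f\in HBV_0$ \emph{regular} if $f\in L^1_{loc}(\Rd)$ and
\begin{equation}\label{EQ:regular}
V(f;(r_S,\cdot))\in L^1_{loc}(\R^{S^c})\qquad(\emptyset\ne S\subsetneq[d],\ r_S>0).
\end{equation}
This is the standing condition \cite[(7.3)]{Tok26b}, and it is void for $d=1$. The functions with finite spatial norm in \cite{Tok26b} are regular by Remark 6.1 there. Integrable members of $GM(\Rdo;\vec1,\vec1)$ are regular too, as one sees by integrating \eqref{EQ:GM} in $x_{S^c}$.

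Since our spatial norms need not force regularity, we define
\begin{equation}\label{EQ:FT}
\widehat f(\xi)=\lim_{n\to\infty}F_n(\xi),\qquad F_n=\sum_{-n\le k_j<n}\widehat{f_k},
\end{equation}
wherever the limit exists. This extends \eqref{EQ:pieces} from regular functions.

\begin{lemma}\label{LM:FT}
If $f$ is regular, then \eqref{EQ:FT} exists and equals \eqref{EQ:pieces} at every $\xi\in\Rdo$. Moreover $\sup_n|F_n(\xi)|\lesssim_f\prod_j(1+|\xi_j|^{-1})$.
\end{lemma}
\begin{proof}
Let $2^{-n}\le r_j<2^n$. Split the integral $F_n(\xi)$ over the sets $Q_S(r)$, and on $Q_S(r)$ integrate first in $x_S$. The result is a signed sum of the quantities $J_S(r_S',x_{S^c})$ with $r_j'\in\{r_j,2^n\}$. By (V1) and (V2), each is at most $2^{|S|}\prod_{j\in S}|\xi_j|^{-1}V(f;(r_S,x_{S^c}))$, and those with $r'_S\ne r_S$ tend to zero. This majorant is locally integrable by \eqref{EQ:regular}; for $S=\emptyset$ use $|f|$ instead. Dominated convergence with $r_j=|\xi_j|^{-1}$ gives the first assertion. The choice $r=\vec1$ gives the second.
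\end{proof}

\subsection{Dyadic pieces}
Let $h_k$ and $a_k$ be the normalized $L^1$ and $L^p$ means of $|f|$ on $D_k$. Put $v_k=V(f;2^k)$ and $N_k=N(2^k)$. Then $h_k,a_k\le v_k$. If $\nu\ge1$ is an integer with $2^\nu\ge m$, condition \eqref{EQ:GM} implies
\begin{equation}\label{EQ:GMd}
v\lesssim T(Nh),\qquad (Tc)_k=\sum_{l\ge k-\nu\vec1}c_l.
\end{equation}
For $J\subseteq[d]$, let $\Delta^J_t$ be the product of the difference operators with step $t_j$ in the variables $j\in J$.

\begin{lemma}\label{LM:local}
If $f\in HBV_0$ and $g(x)=f_k(2^kx)$, then
\[
\|\Delta^J_tg\|_1\lesssim v_k\prod_{j\in J}|t_j|,\qquad|\widehat g(\xi)|\lesssim v_k\prod_j\min\{1,|\xi_j|^{-1}\}.
\]
\end{lemma}
\begin{proof}
On the corner $\{x>2^k\}$, the full mixed difference of $f$ with steps $t_j>0$ has $L^1$ norm at most $t_1\cdots t_d$ times the Vitali variation there. Hence $\mu=(-1)^d\partial_1\cdots\partial_df$ is a measure, with mass at most that variation. By mollification, the mixed difference of $f$ over almost every box is $(-1)^d$ times its $\mu$-measure. Sending the upper vertex to infinity and using (V1), we get $f(x)=\mu\{y:y>x\}$ almost everywhere; compare \cite{Tok26a}. The other corners are alike. Thus $g$ is an integral of indicators of boxes in $[-2,2]^d$ against a measure of mass at most $v_k$. Both estimates are immediate for such indicators.
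\end{proof}

\section{Discrete Hardy inequalities}
Let $\ell^p(y)$ have the quasinorm $\|yc\|_{\ell^p}$. For $0\le\eps\le M$ put
\[
\omega^{\eps,M}_k=\prod_j\max\{2^{-\eps k_j},2^{-Mk_j}\},\qquad
(Kc)_k=\sum_l\prod_j\min\{1,2^{l_j-k_j}\}\,c_l.
\]
On nonnegative sequences, $c\le Tc\lesssim Kc$.

\begin{lemma}\label{LM:Hardy}
Let $0<p\le\infty$ and $0<\delta\le M$. Suppose that $y>0$ and
\begin{equation}\label{EQ:ratio}
2^\delta y_k\le y_{k+e_j}\le2^My_k\qquad(k\in\Z^d,\ j\in[d]).
\end{equation}
Then $T$ is bounded on $\ell^p(y)$, and so is $K$ if $M<1$. In particular, $\omega=\omega^{\delta,M}$ satisfies $T\omega\lesssim\omega$, and $K\omega\lesssim\omega$ if $M<1$.
\end{lemma}
\begin{proof}
After conjugation by $y$, the kernels are $\lesssim2^{-c|k-l|}$ for some $c>0$. For the last assertion take $p=\infty$ and $y=1/\omega$.
\end{proof}

\begin{lemma}[Absorption]\label{LM:absorb}
Let $L$ have a nonnegative kernel and be bounded on $X=\ell^p(y)$, $0<p\le\infty$. Let $0\le v\le c\,\omega$ and $L\omega\le c\,\omega$ for some $c<\infty$ and some positive sequence $\omega$. Suppose that for all small $\eta>0$,
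\[
v\le\eta Lv+g_\eta,\qquad g_\eta\ge0,\qquad\|g_\eta\|_X\le C_\eta A.
\]
Then $\|v\|_X\lesssim A$, with a constant independent of $c$ and $\omega$.
\end{lemma}
\begin{proof}
If $\eta c<1$, then $(\eta L)^nv\to0$ pointwise, so $v\le\sum_{n\ge0}(\eta L)^ng_\eta$. For small $\eta$ the series converges in $X$, and therefore $\|v\|_X<\infty$. Now choose $\eta$ afresh, in terms of $p$ and $\|L\|$ only, and absorb $\eta Lv$.
\end{proof}

\section{The forward Pitt inequality}
We use the parameters \eqref{EQ:par}. A weight $\varpi>0$ on $\Rdo$ is \emph{moderate} if $\varpi(x)\asymp\varpi(y)$ whenever $1/2\le|x_j/y_j|\le2$ for all $j$. In that case
\[
\|\varpi f\|_p\asymp\|ua\|_{\ell^p},\qquad u_k=2^{\langle k\rangle/p}\varpi(2^k).
\]
Call $\varpi$ \emph{admissible} if, for every $f\in GM(\Rdo;\vec\tau,\vec\kappa)$ with $\|\varpi f\|_p<\infty$, the transform exists almost everywhere and $\|\wa\widehat f\|_q\lesssim\|\varpi f\|_p$. The constant may depend on $f$ only through $C$ and $m$.

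\begin{prop}\label{PROP:block}
If $f\in HBV_0$, $\theta<\lambda\le1$ and $\Lambda\subseteq\Z^d$, then
\[
\Big\|\wa\sum_{k\in\Lambda}|\widehat{f_k}|\Big\|_q\lesssim\big\|2^{s\cdot k}a_k^{1-\lambda}v_k^\lambda\big\|_{\ell^q(\Lambda)}.
\]
\end{prop}
\begin{proof}
Let $g(x)=f_k(2^kx)$ and $n\in\Z^d$. Put $J=\{j:n_j>0\}$ and $t_j=2^{-n_j}$. On $D_n$ we have $|\widehat g|\lesssim|\widehat{\Delta_t^Jg}|$. For $1\le r\le q$, the exponent $\min\{r,q'\}$ is at most $2$. Fix $\xi_{J^c}$ and apply the Hausdorff--Young inequality with this exponent in the variables $J$. H\"older's inequality on $D_n$ and on the bounded support of $\Delta^J_tg$ then gives
\begin{equation}\label{EQ:block}
\|\wa\widehat g\|_{L^q(D_n)}\lesssim\prod_{j\notin J}2^{n_j(1-s_j)}\prod_{j\in J}2^{n_j\max\{\alpha_j,\,1/r-s_j\}}\,\|\Delta_t^Jg\|_r.
\end{equation}
Take $1/r=(1-\lambda)/p+\lambda$. By H\"older's inequality and Lemma~\ref{LM:local},
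\[
\|\Delta^J_tg\|_r\lesssim a_k^{1-\lambda}v_k^\lambda\prod_{j\in J}2^{-\lambda n_j}.
\]
The total coefficient of $n_j$ for $j\in J$ is $\max\{\alpha_j-\lambda,(1-\lambda)/p-s_j\}$, which is negative since $\lambda>\theta$. Undoing the dilation, we find $\eps>0$ such that
\[
\|\wa\widehat{f_k}\|_{L^q(D_{n-k})}\lesssim2^{-\eps|n|}\,2^{s\cdot k}a_k^{1-\lambda}v_k^\lambda.
\]
Young's inequality on $\Z^d$ finishes the proof.
\end{proof}

The next lemma says that only the set $\Omega=\{k:N_k\ge1\}$ matters in \eqref{EQ:GMd}.

\begin{lemma}\label{LM:var}
Let $\varpi$ be moderate, let $y$ satisfy \eqref{EQ:ratio}, and let $yN\le u$ on $\Omega$. If $f\in GM(\Rdo;\vec\tau,\vec\kappa)$ and $Nh\lesssim_f\omega^{\eps,M}$ for some $0<\eps\le M$, then $\|yv\|_{\ell^p}\lesssim\|ua\|_{\ell^p}$.
\end{lemma}
\begin{proof}
Every $k$ with $N_k\ge\eta$ lies within distance $O_\eta(1)$ of $\Omega$. To see this, consider the coordinates whose factor in $N_k$ is less than one. Move each of them towards zero by a sufficiently large bounded amount, stopping at zero. Either $N$ increases by a factor of at least $1/\eta$, or all its factors become at least one. It follows that $yN\le C_\eta u$ on $\{N\ge\eta\}$. By \eqref{EQ:GMd} and $h\le a\le v$,
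\[
v\lesssim\eta Tv+T(Na\mathbf1_{\{N\ge\eta\}}),\qquad v\lesssim_f\omega^{\eps,M}.
\]
Apply Lemmas~\ref{LM:Hardy} and~\ref{LM:absorb} in $\ell^p(y)$.
\end{proof}

With the convention $z^0=1$ for $0\le z\le\infty$, define
\begin{align*}
Z_\delta(k)&=\Big(\sum_{l\in\Omega,\ l\ge k}\big(2^{\delta|l-k|}N_l/u_l\big)^{p'}\Big)^{1/p'},\\
\cA(\lambda,\delta)&=\sup_k\,2^{s\cdot k}\min\big\{Z_\delta(k),\ u_k^{\lambda-1}Z_\delta(k)^\lambda\big\}.
\end{align*}

\begin{thm}\label{TH:main}
Let $d\ge1$, and let $\varpi$ be a moderate weight.
\begin{enumerate}[label=$(\roman*)$]
\item If $\varpi$ is admissible, then $\cA(\theta,0)<\infty$.
\item If $\cA(\lambda,\delta)<\infty$ for some $\lambda\in(\theta,1]$ and $\delta>0$, and $N/u\lesssim\omega^{\eps,M}$ for some $0<\eps\le M$, then $\varpi$ is admissible.
\end{enumerate}
\end{thm}
\begin{proof}
$(i)$ Fix $k$ and $0<Z<Z_0(k)$. By duality there is a finitely supported $c\ge0$ on $\{l\in\Omega:l\ge k\}$ with $\sum N_lc_l=Z$ and $\|uc\|_{\ell^p}\le1$. Let $\varphi\in C_c^\infty((1,2)^d)$ satisfy
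\begin{equation}\label{EQ:test}
\|\varphi\|_p\le1/u_k,\qquad\|\partial_1\cdots\partial_d\varphi\|_1\le Z.
\end{equation}
The terms of $f_\pm(x)=\sum_lc_l\Psi(-2^{-l}x)\pm\varphi(2^{-k}x)$ have disjoint supports. Since $N_l\ge1$ and $l\ge k$ on the support of $c$,
\[
V(f_\pm;x)\lesssim\sum_{l:\ |x_j|\le2^{l_j+1}\ \forall j}N_lc_l\lesssim I(f_\pm;x/2).
\]
So $f_\pm$ satisfy \eqref{EQ:GM} with fixed constants, and $\|\varpi f_\pm\|_p\lesssim1$. Subtracting their transforms, we obtain
\begin{equation}\label{EQ:tested}
2^{s\cdot k}\|\wa\widehat\varphi\|_q\lesssim1.
\end{equation}
If $Z\le1/u_k$, a fixed multiple of $Z\Psi$ satisfies \eqref{EQ:test}, and hence $2^{s\cdot k}Z\lesssim1$. If $R=Zu_k>1$, take for $\varphi$ a fixed multiple of $u_k^{-1}$ times one of
\[
\Psi(x),\qquad e^{iRx_j}\Psi(x),\qquad R\,\chi\big(1+R^p(x_j-1)\big)\prod_{j'\ne j}\chi(x_{j'}).
\]
These three functions have $L^p$ norm $O(1)$ and variation $O(R)$. Their weighted Fourier norms are $\gtrsim1$, $R^{\alpha_j}$ and $R^{1-ps_j}$, respectively. Thus $2^{s\cdot k}u_k^{\theta-1}Z^\theta\lesssim1$. Let $Z\uparrow Z_0(k)$.

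$(ii)$ Choose $L\ge0$ with $u_k\le2^{L|k-l|}u_l$ for all $k,l$, and put $M'=\delta+(1+L)/\lambda$. For $l\in\Omega$ let
\[
Y(k,l)=\frac{u_l}{N_l}\,2^{M'|(k-l)^+|-\delta|(l-k)^+|},\qquad y_k=\inf_{l\in\Omega}Y(k,l).
\]
We claim that, with $\cA=\cA(\lambda,\delta)$,
\begin{equation}\label{EQ:Y}
2^{s\cdot k}\le\cA\max\{Y(k,l),\ u_k^{1-\lambda}Y(k,l)^\lambda\}.
\end{equation}
For $k\le l$ this follows from $Z_\delta(k)\ge1/Y(k,l)$. In general, go from $\min\{k,l\}$ to $k$ by unit steps. Each step multiplies the left side by at most $2$, and the right side by at least $2^{M'\lambda-L}\ge2$. This proves the claim.

Taking the infimum gives \eqref{EQ:Y} with $y_k$ in place of $Y(k,l)$, so $y>0$. By construction $y$ satisfies \eqref{EQ:ratio} with $\delta$ and $M'$, and $yN\le u$ on $\Omega$. If $\|\varpi f\|_p<\infty$, then $Nh\lesssim_fN/u$, so Lemma~\ref{LM:var} applies. Since $a\le v$,
\[
2^{s\cdot k}a_k^{1-\lambda}v_k^\lambda\le\cA\max\{y_kv_k,\ (u_ka_k)^{1-\lambda}(y_kv_k)^\lambda\}\le\cA\,(y_kv_k+u_ka_k).
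\]
Proposition~\ref{PROP:block} and $p\le q$ now show that $\sum\widehat{f_k}$ converges absolutely almost everywhere, with the required bound.
\end{proof}

For $k\in\Omega$ we have $Z_0(k)\ge N_k/u_k$. Therefore every admissible weight satisfies
\begin{equation}\label{EQ:nec}
u_k\gtrsim2^{s\cdot k}N_k^\theta\qquad(k\in\Omega).
\end{equation}

\begin{cor}\label{COR:lambda}
Inequality \eqref{EQ:intro} holds on $GM(\Rdo;\vec\tau,\vec\kappa)$ if $\theta<\lambda\le1$ and $(1-\lambda)(1-\tau_j)<s_j$ for all $j$. If $N$ is unbounded, it fails for every $\lambda<\theta$.
\end{cor}
\begin{proof}
Here $u_k=2^{s\cdot k}\min\{N_k,N_k^\lambda\}$. For $l\ge k$ we have $N_l\le N_k\prod_j2^{(1-\tau_j)(l_j-k_j)}$. Summing geometric series gives $2^{s\cdot k}Z_\delta(k)\lesssim N_k^{1-\lambda}$ for small $\delta>0$. This bounds $\cA(\lambda,\delta)$: use the first entry of the minimum if $N_k\le1$, and the second if $N_k\ge1$. Also $N_k/u_k=2^{-s\cdot k}\max\{1,N_k^{1-\lambda}\}\le\omega_k^{\delta,M}$ for small $\delta$ and large $M$. The negative assertion follows from \eqref{EQ:nec}.
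\end{proof}

\section{Signed Boas equivalences}
In this section $0<p\le\infty$ and $0<s_j<1$. We put $\alpha_j=1-1/p-s_j$ and $\beta_j=s_j-1/p$, in agreement with \eqref{EQ:Boas}.

\subsection{Signed averages}
\begin{lemma}\label{LM:osc}
Let $f$ be regular, and put $B_l=\int_{D_{-l}}|\widehat f|$. For $0<\eta\le1/2$,
\[
h_k\lesssim\eta\,v_{k-\vec1}+\eta^{-d}(KB)_k.
\]
\end{lemma}
\begin{proof}
We may assume $(KB)_k<\infty$. Fix $\phi_0\in C_c^\infty(-1,1)$ with $\phi_0\ge0$ and integral one. Let $\phi(y)=\prod_j\delta_j^{-1}\phi_0(y_j/\delta_j)$, where $\delta_j=\eta2^{k_j}$. For $y$ in the support of $\phi$, pass from $x$ to $x-y$ one coordinate at a time. The bound on sections in (V1) shows that the mean of $|f(x)-f(x-y)|$ over $D_k$ is $\lesssim\eta v_{k-\vec1}$. It remains to estimate $f*\phi$ on $D_k$.

Fix $x\in D_k$ and write $\psi(y)=\phi(x-y)=\prod_j\psi_j(y_j)$. Then
\[
\int|\widehat f\,\widehat\psi|\lesssim\eta^{-d}\int|\widehat f(\xi)|\prod_j\min\{1,|2^{k_j}\xi_j|^{-1}\}\,d\xi\lesssim\eta^{-d}(KB)_k.
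\]
For large $R$, the function $\psi^R(y)=\prod_j(\psi_j(y_j)-\psi_j(y_j-R))$ has compact support in $\Rdo$. Hence $\int f\psi^R=(2\pi)^{-d}\int F_n\overline{\widehat{\psi^R}}$ for large $n$. The transform $\widehat{\psi^R}=\widehat\psi\prod_j(1-e^{iR\xi_j})$ vanishes on the coordinate hyperplanes. So Lemma~\ref{LM:FT} and dominated convergence allow us to replace $F_n$ by $\widehat f$, and we get
\[
\Big|\int f\psi^R\Big|\lesssim\int|\widehat f\,\widehat\psi|.
\]
As $R\to\infty$, the integral on the left tends to $f*\phi(x)$ by (V1).
\end{proof}

\subsection{The main estimate}
\begin{thm}\label{TH:Boas}
Let $d\ge1$ and $0<p\le\infty$. For every regular $f\in GM(\Rdo;\vec1,\vec1)$, real or complex,
\[
\|\wa\widehat f\|_p\asymp\|\wb f\|_p\asymp\|2^{s\cdot k}v_k\|_{\ell^p}.
\]
If one of these quantities is finite, so are the others. The constants depend only on $d,p,\vec\alpha,C,m$.
\end{thm}
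\begin{proof}
Let $X=\ell^p(2^{s\cdot k})$ and $t=\min\{p,1\}$. Let $e_k$ and $e_k^*$ be $2^{-\langle k\rangle}$ times the $L^p$ mean and the supremum of $|\widehat f|$ on $D_{-k}$, respectively. Then $\|\wb f\|_p\asymp\|a\|_X$ and $\|\wa\widehat f\|_p\asymp\|e\|_X$. Summing the Fourier estimate of Lemma~\ref{LM:local} over the pieces gives
\begin{equation}\label{EQ:estar}
e\le e^*\lesssim Kv.
\end{equation}
Hence $\|a\|_X+\|e\|_X\lesssim\|v\|_X$. We have to bound $\|v\|_X$ by each of these two norms.

\emph{Step 1: consequences of regularity.} With $\omega^0=\omega^{0,1}$,
\begin{equation}\label{EQ:apriori}
v_k\lesssim_f\omega^0_k\ \text{ if }\max_jk_j\ge0,\qquad h_k\lesssim_f\omega^0_k\ \text{ if }k\le0,\qquad e^*\lesssim_f\omega^0.
\end{equation}
The first bound follows from monotonicity of $V$ and \eqref{EQ:regular}, with $S=\{j:k_j\ge0\}$ and $r_S=\vec1$. The second is local integrability. The third is Lemma~\ref{LM:FT}.

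\emph{Step 2: finite spatial norm.} Suppose $\|a\|_X<\infty$. Then $a_k\lesssim_f2^{-s\cdot k}$. The inequality $h\le a^tv^{1-t}$ and \eqref{EQ:apriori} give $h\lesssim_f\omega^{\eps,1}$, where $\eps=t\min_js_j$. Thus $v\lesssim Th\lesssim_f\omega^{\eps,1}$. Also $h\le\eta v+C_\eta a$, so $v\lesssim\eta Tv+C_\eta Ta$. Lemma~\ref{LM:absorb} yields $\|v\|_X\lesssim\|a\|_X$.

\emph{Step 3: finite Fourier norm forces decay.} Suppose $\|e\|_X<\infty$. Put $\eps=t\min_j\min\{s_j,1-s_j\}$ and $\omega=\omega^{\eps,1-\eps}$. By \eqref{EQ:apriori},
\[
B\lesssim e^t(e^*)^{1-t}\lesssim_f\omega,\qquad\text{so}\qquad KB\lesssim_f\omega.
\]
Let $\eps'=\eps/(d+1)$. If $\max_jk_j\ge1$, use Lemma~\ref{LM:osc} with $\eta=2^{-1-\eps'|k^+|}$ to obtain
\[
h_k\lesssim_f2^{-\eps'|k^+|}\omega_k^0+2^{d\eps'|k^+|}\omega_k\lesssim\omega^{\eps',1}_k.
\]
For $k\le0$ the same bound is part of \eqref{EQ:apriori}. Consequently $v\lesssim Th\lesssim_f\omega^{\eps',1}$.

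\emph{Step 4: absorption.} For constant $\eta$, Lemma~\ref{LM:osc} and \eqref{EQ:GMd} give
\begin{equation}\label{EQ:loop}
v\lesssim\eta T^2v+\eta^{-d}TKB.
\end{equation}
Apply Lemma~\ref{LM:absorb} in the space $\ell^\infty(1/\omega)$, with $L=T^2$ and the majorant $\omega^{\eps',1}$. This improves the bound of Step 3 to $v\lesssim_f\omega$. Next, \eqref{EQ:estar} implies $B\lesssim e^t(e^*)^{1-t}\lesssim\eta^{d+1}Kv+C_\eta e$. Substituting in \eqref{EQ:loop}, we get
\[
v\lesssim\eta K^3v+C_\eta K^2e.
\]
Since $K\omega\lesssim\omega$, Lemma~\ref{LM:absorb} applies in $X$ with $L=K^3$. It gives $\|v\|_X\lesssim\|e\|_X$, with a constant that does not involve the $f$-dependent bounds.
\end{proof}

\subsection{A function with vanishing transform}
\begin{thm}\label{TH:null}
For each $d\ge2$ there is a real $f\in C^\infty(\Rd)\cap GM(\Rdo;\vec1,\vec1)$ with the following properties.
\begin{enumerate}[label=$(\roman*)$]
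\item The integral $I(f;x)$ is finite for every $x\in\Rdo$.
\item Both \eqref{EQ:pieces} and \eqref{EQ:FT} exist and equal zero at every $\xi\in\Rdo$.
\item $\|\wb f\|_p=\infty$ for all $p$ and $\vec\beta$ in the range of this section.
\end{enumerate}
\end{thm}

For a compact $\Gamma\subset\R$ and $A\in C_c^\infty(\R^2)$, set
\[
\|A\|_\Gamma=\sup_{\xi_2\in\Gamma}\int\Big|\int A(x)e^{ix_2\xi_2}dx_2\Big|\,dx_1.
\]

\begin{lemma}\label{LM:Runge}
Let $\rho\in C^\infty(\R^2)$, and let $\psi\in C^\infty(\R)$ vanish on $\Gamma$. For any nonempty open intervals $U,U'$ there are $A^{(n)}\in C_c^\infty(U\times U')$ such that $\widehat{A^{(n)}}\to\rho(\xi)\psi(\xi_2)$ in $C^\infty(\R^2)$ and $\|A^{(n)}\|_\Gamma\to0$.
\end{lemma}
\begin{proof}
The transforms of functions in $C_c^\infty(U)$ are dense in $C^\infty(\R)$. Indeed, a compactly supported distribution annihilating them has an entire Fourier transform vanishing on $U$, so it is zero. We can therefore approximate $\rho$ by a finite sum $\sum_j\widehat{g_j}(\xi_1)\rho_j(\xi_2)$, with $g_j\in C_c^\infty(U)$ and $\rho_j$ smooth. With the $g_j$ fixed, approximate $\rho_j\psi$ by $\widehat{g_j^*}$, where $g_j^*\in C_c^\infty(U')$. The function $A=\sum_jg_j\otimes g_j^*$ satisfies $\|A\|_\Gamma\le\sum_j\|g_j\|_1\sup_\Gamma|\widehat{g_j^*}|$. This is as small as we wish, because $\psi=0$ on $\Gamma$.
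\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:null}]
It suffices to treat $d=2$. In higher dimensions multiply by $\prod_{j>2}\chi(x_j)$; the variations, defining integrals and transforms all factor.

\emph{Step 1: construction.} Let $\Gamma_n=\{1/n\le|t|\le n\}$ for $n\ge2$. Let $\zeta_n$ be a real even smooth function, equal to one on $\Gamma_n$ and supported in $\Gamma_{n+1}$. For $n\le1$ put $\Gamma_n=\emptyset$ and $\zeta_n=0$. A prime on a function of two variables will indicate that the roles of the variables are exchanged.

Start with $S_1=(1+x_1^2)^{-1}(1+x_2^2)^{-1}$, whose transform is smooth on $\R_0^2$. Suppose that $S_{n-1}\in S_1+\mathcal S(\R^2)$ is real and $\widehat{S_{n-1}}=0$ on $\Gamma_{n-1}^2$. Then $\rho=-(\zeta_{n+1}\otimes\zeta_{n+1})\widehat{S_{n-1}}$ is smooth. With $\zeta=\zeta_{n-2}$ we have $\rho\cdot(\zeta\otimes\zeta)=0$, so
\[
\rho=\rho\,(1-\zeta(\xi_2))+\rho\,\zeta(\xi_2)(1-\zeta(\xi_1)).
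\]
Apply Lemma~\ref{LM:Runge} to the first term. This gives $A_n$, supported in $(2^{-n-1},2^{-n})\times(2^n,2^{n+1})$, with $\|A_n\|_{\Gamma_{n-2}}\le2^{-n}$. Apply it to the second term with the variables exchanged, to get $A_n'$ with the corresponding support and bound. We can make $\widehat{A_n}+\widehat{A_n'}$ arbitrarily close to $\rho$ in $C^\infty$. Since $\rho(-\xi)=\overline{\rho(\xi)}$, taking real parts preserves all these properties.

Now put $H_n=2^n+\|\partial_1\partial_2A_n\|_1+\|\partial_1\partial_2A_n'\|_1$ and
\[
P_n(x)=H_n\chi(-2^{n+1}x_1)\chi(-x_2/R_n),\qquad P_n'(x_1,x_2)=P_n(x_2,x_1),
\]
where $R_n\ge2^n$ is a power of two. As $R_n\to\infty$, the rapid decay of $\widehat\chi$ gives $\|P_n\|_{\Gamma_{n-2}}\to0$ and $\widehat{P_n}\to0$ in $C^\infty(\R_0^2)$. We require $\|P_n\|_{\Gamma_{n-2}}\le2^{-n}$. Set
\begin{gather*}
G_n=A_n+A_n'+P_n+P_n',\qquad\widehat{E_n}=-(\zeta_n\otimes\zeta_n)\big(\widehat{S_{n-1}}+\widehat{G_n}\big),\\
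S_n=S_{n-1}+G_n+E_n.
\end{gather*}
Then $S_n$ is real and $\widehat{S_n}=0$ on $\Gamma_n^2$. Choosing first $A_n,A_n'$ and then $R_n$, we can make $E_n$ arbitrarily small in $\mathcal S$. We arrange that $E=\sum E_n$ converges in $\mathcal S$ and $|E|\le S_1/2$. Define
\[
f=S_1+E+\sum_{n\ge2}G_n.
\]
Only finitely many $G_n$ are nonzero on any bounded set or on any $Q^c(x)$. Hence $f$ is smooth, belongs to $HBV_0$, and satisfies $(i)$.

\emph{Step 2: general monotonicity.} In the negative quadrant $f\ge S_1/2+\sum(P_n+P_n')$. Since $S_1$ is even in each variable,
\[
I(f;x)\gtrsim I(S_1;x)+\sum_n\big(I(P_n;x)+I(P_n';x)\big).
\]
We have $V(S_1+E;x)\lesssim\prod_j(1+|x_j|)^{-2}\lesssim I(S_1;x)$. Next, $V(A_n+P_n;x)\lesssim H_n$, and this variation is zero unless $|x_1|\le2^{-n}$ and $|x_2|\le2R_n$. In that case $I(P_n;x/2)\asymp H_n$. The primed terms are symmetric, so \eqref{EQ:GM} holds with $m=2$. Also
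\[
\|\wb f\|_p\ge\|\wb P_n\|_p\asymp H_n2^{-ns_1}R_n^{s_2}\to\infty,
\]
which is $(iii)$.

\emph{Step 3: the transform.} Fix $\xi\in\R^2_0$. For large $n$ we have $\xi\in\Gamma_{n-2}^2$, so the transforms of $A_n,A_n',P_n,P_n'$ at $\xi$ are at most $2^{-n}$ in modulus. Each of these functions is supported in a single $D_k$. Thus \eqref{EQ:FT} exists and equals $\lim_n\widehat{S_n}(\xi)=0$.

In \eqref{EQ:pieces}, the pieces $S=\emptyset$ and $S=\{1,2\}$ involve finitely many $G_n$. The set $Q_{\{2\}}(r)$ meets the supports of finitely many $A_n'+P_n'$, and contains the support of $A_n+P_n$ for all large $n$. For fixed $x_1\ne0$ the inner integral involves finitely many terms. The bounds on $\|A_n\|_{\Gamma_{n-2}}$ and $\|P_n\|_{\Gamma_{n-2}}$ show that the outer integral converges absolutely and can be computed term by term. The piece $S=\{1\}$ is symmetric. Hence \eqref{EQ:pieces} also equals $\lim_n\widehat{S_n}(\xi)=0$.
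\end{proof}

\section{The one-dimensional classification}
We return to the parameters \eqref{EQ:par}, with $d=1$.

\begin{thm}\label{TH:1d}
Let $\varpi(x)=|x|^{\beta^0}$ for $|x|<1$ and $\varpi(x)=|x|^{\beta^\infty}$ for $|x|\ge1$. Then $\varpi$ is admissible for $GM(\R_0;\tau,\kappa)$ if and only if either \eqref{EQ:1d} holds, or $\theta=0$ and $\beta^0\le b\le\beta^\infty$.
\end{thm}

For the endpoints we need the following case of \cite[Theorem 1]{BM18}; see also \cite{CDDD03}. If $1<p<\infty$, $0<\vartheta<1$ and $1/r=(1-\vartheta)/p+\vartheta$, then
\begin{equation}\label{EQ:GN}
\|g\|_{W^{\vartheta,r}(\R)}\lesssim\|g\|_p^{1-\vartheta}\|g\|_{W^{1,1}(\R)}^\vartheta.
\end{equation}
By mollification, the $W^{1,1}$ norm may be replaced by the $BV$ norm.

\begin{lemma}\label{LM:endpoint}
Let $\theta>0$, and let $\gamma\in\R$ satisfy $\sigma:=s-(1-\theta)\gamma>0$. For $f\in HBV_0$ put $c_k=2^{(\sigma+\gamma)k}a_k+2^{\sigma k}v_k$. Then, for $\Lambda\subseteq\Z$,
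\[
\Big\||\xi|^\alpha\sum_{k\in\Lambda}|\widehat{f_k}|\Big\|_q\lesssim\|c\|_{\ell^q(\Lambda)}.
\]
\end{lemma}
\begin{proof}
Take $z>1$ close to one, and put
\[
\tilde q=q/z,\quad\tilde\alpha=1-z(1-\alpha),\quad\tilde s=zs,\quad\vartheta=1-z(1-\theta).
\]
Then $\tilde s=1-1/\tilde q-\tilde\alpha\in(0,1)$ and $\vartheta=\max\{\tilde\alpha,1-p\tilde s\}\in(0,1)$. The exponent $r$ in \eqref{EQ:GN} satisfies $r<\tilde q$ and $\max\{\tilde\alpha,1/r-\tilde s\}=\vartheta$. Apply \eqref{EQ:block}, with $\tilde q$ and $\tilde\alpha$, to $g(x)=f_k(2^kx)$. Together with \eqref{EQ:GN} and Lemma~\ref{LM:local}, this gives
\[
\||\xi|^{\tilde\alpha}\widehat g\|_{\tilde q}\lesssim\|g\|_r+\Big(\sum_{n>0}2^{n\vartheta r}\|\Delta_{2^{-n}}g\|_r^r\Big)^{1/r}\lesssim\|g\|_{W^{\vartheta,r}}\lesssim a_k^{1-\vartheta}v_k^\vartheta.
\]
Let $d\mu=|\xi|^{-q(1-\alpha)}d\xi$ and $G_k=|\xi\widehat{f_k}|$. Rescaling the last bound, and using Lemma~\ref{LM:local} again, we have
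\[
\|G_k\|_{L^{\tilde q}(\mu)}\lesssim2^{\tilde sk}a_k^{1-\vartheta}v_k^\vartheta\le2^{(z-1)\sigma k}c_k,\qquad\|G_k\|_\infty\lesssim v_k\le2^{-\sigma k}c_k.
\]
Consider the map $(t_k)\mapsto\sum t_kG_k/c_k$, omitting the terms with $c_k=0$. It is bounded from $\ell^1(2^{(z-1)\sigma k})$ to $L^{\tilde q}(\mu)$ and from $\ell^1(2^{-\sigma k})$ to $L^\infty(\mu)$. Since $\sigma\ne0$, real interpolation with parameters $1-1/z$ and $q$ turns these two couples into $\ell^q$ and $L^q(\mu)$ \cite[Theorems 5.3.1 and 5.6.1]{BL76}. Take $t=c\mathbf1_\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:1d}]
\emph{Necessity.} The two non-strict inequalities in \eqref{EQ:1d} follow from \eqref{EQ:nec}. If $\kappa\le1$ and $\beta^\infty\le1-\kappa-1/p$, then $Z_0(k)=\infty$ for every $k$. Theorem~\ref{TH:main}$(i)$ then forces $\theta=0$ and $2^{sk}\lesssim u_k$, which is the second alternative.

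\emph{Sufficiency.} In the second alternative $\|w_bf\|_p\le\|\varpi f\|_p$. As $b<1/p'$, the function $f$ is locally integrable, hence regular. Apply \eqref{EQ:Pitt} to the truncations in \eqref{EQ:FT}, and use Fatou's lemma.

Now assume \eqref{EQ:1d}. Call the half-line $k<0$ \emph{active} if $\tau\ge1$, and the half-line $k\ge0$ active if $\kappa\le1$. On an active half-line $N_k=2^{\gamma k}\ge1$ and $u_k=2^{\rho k}$, where $(\gamma,\rho)$ is $(1-\tau,\beta^0+1/p)$ or $(1-\kappa,\beta^\infty+1/p)$. If the left half-line is active, we may assume $\rho=s+\theta\gamma$ there, since lowering $\beta^0$ increases the weight. Then $\rho>\gamma$ on every active half-line.

Put $y=u/N$ on active half-lines and $y_k=2^{sk}$ on the others. This sequence satisfies \eqref{EQ:ratio}, and $yN\le u$ on $\Omega$. Also $Nh\lesssim_f\omega^{\eps,M}$ for suitable $0<\eps\le M$. For this use $h\lesssim_f1/u$, except on an inactive right half-line, where $h\le v_0$ suffices. Lemma~\ref{LM:var} gives $\|yv\|_{\ell^p}\lesssim\|ua\|_{\ell^p}$.

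We estimate the pieces $f_k$ from the two half-lines separately. On an inactive half-line use Proposition~\ref{PROP:block} with $\lambda=1$. On an active one with $\rho=s+\theta\gamma$, use Lemma~\ref{LM:endpoint}, with $c=ua+yv$, if $\theta>0$. If $\theta=0$, use \eqref{EQ:Pitt} as above. There remains an active right half-line with $\rho>s+\theta\gamma$. Choose $\lambda\in(\theta,1]$ with $\rho\ge s+\lambda\gamma$. Then $2^{sk}a_k^{1-\lambda}v_k^\lambda\le(u_ka_k)^{1-\lambda}(y_kv_k)^\lambda$, and Proposition~\ref{PROP:block} applies.
\end{proof}

\section{Sharpness in higher dimensions}
Let $\varpi$ be a product weight whose $j$th factor is $|x_j|^{\beta_j^0}$ for $|x_j|<1$ and $|x_j|^{\beta_j^\infty}$ for $|x_j|\ge1$.

\begin{thm}\label{TH:closure}
Let $d\ge2$. The closure of the set of admissible exponents $(\vec\beta^0,\vec\beta^\infty)\in\R^{2d}$ consists exactly of those for which one of the following holds:
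\begin{enumerate}[label=$(\alph*)$]
\item $\theta=0$ and $\beta_j^0\le b_j\le\beta_j^\infty$ for all $j$;
\item $\beta_j^\infty\ge1-\kappa_j-1/p$ for all $j$, and for all $l\in\Omega$ and $k\le l$,
\begin{equation}\label{EQ:twobox}
2^{s\cdot k}\min\{N_l/u_l,\ u_k^{\theta-1}(N_l/u_l)^\theta\}\le1.
\end{equation}
\end{enumerate}
In either case the exponents $\beta_j^0-\eps$, $\beta_j^\infty+\eps$ are admissible for every $\eps>0$.
\end{thm}
\begin{proof}
The set described by $(a)$ and $(b)$ is closed.

\emph{Necessity.} By Theorem~\ref{TH:main}$(i)$, the left side of \eqref{EQ:twobox} is bounded. Multiplying $(k,l)$ by a positive integer raises it to that power, so it is at most one.

Suppose that the first condition in $(b)$ fails, say $\rho:=\beta_2^\infty+1/p<1-\kappa_2$. If $\kappa_2<1$, then $Z_0\equiv\infty$, which forces $(a)$. If $\kappa_2\ge1$, we show that $\varpi$ is not admissible. Choose $\sigma$ with $\kappa_2-1<\sigma<-\rho$. For a sufficiently rapidly increasing sequence $Y_n$ of powers of two, let
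\[
f=\sum_{n\ge1}g_n,\qquad g_n(x)=Y_n^\sigma\,\chi(2^nx_1)\,\chi(x_2/Y_n)\prod_{j>2}\chi(x_j).
\]
For some fixed $L$ we have $\|\varpi g_n\|_p\lesssim2^{Ln}Y_n^{\sigma+\rho}$, so $\|\varpi f\|_p<\infty$. Finitely many supports meet $Q^c(x)$. If the last is that of $g_n$, then $g_{n+1}$ is supported in $Q^c(x/4)$, and
\[
V(f;x)\lesssim\sum_{n'\le n}Y_{n'}^\sigma\le2^{-Ln}Y_{n+1}^{\sigma+1-\kappa_2}\lesssim I(f;x/4).
\]
Thus $f$ is in the class. The rapid decay of $\widehat\chi$ gives $\widehat f=\sum\widehat{g_n}$ on $\Rdo$.

Fix a small $c>0$, and consider the box where $Y_n\xi_2\in[c,2c]$ and $\xi_j\in[c,2c]$ for $j\ne2$. There $|\widehat{g_n}|\gtrsim2^{-n}Y_n^{\sigma+1}$. The other terms total at most a constant times
\[
\sum_{n'<n}Y_{n'}^{\sigma+1}+\sum_{n'>n}Y_n^{\sigma+2}/Y_{n'},
\]
which is negligible in comparison. So $\|\wa\widehat f\|_q\gtrsim2^{-n}Y_n^{\sigma+s_2}\to\infty$.

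\emph{Sufficiency.} The perturbed weight has $\tilde u_k=2^{\eps|k|}u_k$. In case $(a)$, inequality \eqref{EQ:Pitt} gives $\|\wa\widehat{f_k}\|_q\lesssim2^{-\eps|k|}\tilde u_ka_k$, and we sum over $k$.

In case $(b)$, the sequence $N/u$ is non-increasing in each coordinate where that coordinate is nonnegative. Hence $N/\tilde u\lesssim\omega^{\eps,M}$ for large $M$. Moreover there is $L\ge\eps$ such that, for $k\le l$ and $z=N_l/u_l$,
\[
u_kz\le2^{L|k|},\qquad2^{s\cdot k}z\le2^{L|l|-s_*|l-k|},\qquad s_*=\min_js_j.
\]
Let $l\in\Omega$ and $\tilde z=2^{2\delta|l-k|}N_l/\tilde u_l$.

Suppose first that $2^{s\cdot k}z\le1$. A geometric mean with the second bound above gives $2^{s\cdot k}z\le2^{\eps|l|-\eps s_*|l-k|/L}$. So $2^{s\cdot k}\tilde z\le1$ for small $\delta$. Otherwise \eqref{EQ:twobox} gives $2^{s\cdot k}u_k^{\theta-1}z^\theta\le1$, and
\[
2^{s\cdot k}\tilde u_k^{\lambda-1}\tilde z^\lambda\le2^{(L(\lambda-\theta)-\eps(1-\lambda)+2\delta)|k|+(2\delta-\eps\lambda)|l|}.
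\]
This is at most one if $\lambda>\theta$ is close to $\theta$ and $\delta$ is then chosen small. For the perturbed weight, $Z_\delta(k)\lesssim\sup_l\tilde z$. Therefore $\cA(\lambda,\delta)<\infty$, and Theorem~\ref{TH:main}$(ii)$ applies.
\end{proof}

Finally, we show that the condition $\lambda>\theta$ cannot be relaxed in general when $d\ge2$. The example is a Riesz product with frequencies on a hyperbola, a device from discrepancy theory \cite{Hal81}.

\begin{prop}\label{PROP:endpoint}
Let $d=2$, $\alpha_1=\alpha_2=\theta$ and $q(1-\theta)<2$, and let $N$ be unbounded. Then \eqref{EQ:intro} fails for $\lambda=\theta$.
\end{prop}
For instance, take $p=q=4$, $\alpha_j=3/5$ and $\tau_j=\kappa_j=2$. Then \eqref{EQ:intro} holds for all $\lambda\in(3/5,1]$ and fails at $\lambda=3/5$.

\begin{proof}
Suppose that it holds. Use \eqref{EQ:tested} with $k\in\Omega$ and $Z=N_k/(2u_k)$. The values $N_k$ include an unbounded geometric progression starting at one. It follows that, for $0<A\le A'$ and $\varphi\in C_c^\infty((1,2)^2)$,
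\begin{equation}\label{EQ:false}
\|\varphi\|_p\le A,\quad\|\partial_1\partial_2\varphi\|_1\le A'\quad\Longrightarrow\quad\|\wa\widehat\varphi\|_q\lesssim A^{1-\theta}(A')^\theta.
\end{equation}

Let $\xi^j=(4^j,4^{n+1-j})$ and $\Pi(x)=\prod_{j=1}^n(1+\cos(\xi^j\cdot x))$. This function is nonnegative and has mean one. Its frequencies $\sum\varepsilon_j\xi^j$, $\varepsilon_j\in\{0,\pm1\}$, are at mutual distances $\gtrsim2^n$. Consider those whose largest and smallest indices with nonzero $\varepsilon$ are $j$ and $j-t$. Their coordinates have sizes comparable to $4^j$ and $4^{n+1-j+t}$, and their coefficients sum to at most $2^t$.

Let $G$ be the trigonometric polynomial with the same nonzero frequencies and $\partial_1\partial_2G=4^n(\Pi-1)$. The coefficients of $G$ with largest index $j$ have moduli summing to $\lesssim\sum_t2^t4^{-t}\lesssim1$. The Littlewood--Paley inequality in $x_1$ therefore gives $\|G\|_{L^p(\mathbb T^2)}\lesssim\sqrt n$. Summing coefficients also gives $\|G\|_\infty+\|\nabla G\|_\infty\lesssim4^n$. Hence $\varphi=G\Psi$ satisfies the hypotheses of \eqref{EQ:false} with $A\asymp\sqrt n$ and $A'\asymp4^n$.

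The coefficient of $G$ at $\xi^j$ has modulus $1/8$, and all its coefficients together have mass $O(n)$. For large $n$, separation of the frequencies gives $|\widehat\varphi|\gtrsim1$ on a disc of fixed radius about each $-\xi^j$. On these $n$ discs $\wa\asymp4^{n\theta}$. So \eqref{EQ:false} implies $n^{1/q}\lesssim n^{(1-\theta)/2}$, contrary to $q(1-\theta)<2$.
\end{proof}

\end{document}
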